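\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Av}{\mathop{\mathbb E}\nolimits}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Solvability and powers of simple groups]{Solvability and the Element Orders of\\ Direct Powers of Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D60, 20D10, 20D06}
\keywords{Element orders, sum of element orders, solvable group, order type, Thompson's problem.}

\begin{abstract}
Two finite groups have the same order type if they have equally many elements of each order. We prove that some direct power of $A_5$ has the order type of a solvable group of derived length $3$, and that derived length $2$ is impossible. Hence neither the sum of element orders nor any other function of the element orders separates solvable groups from direct products of non-Abelian simple groups. In the opposite direction, we give an inequality for solvable groups which shows that no direct power of a large alternating group, or of a classical simple group of large dimension, has the order type of a solvable group.
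\end{abstract}

\maketitle

\section{\bf Introduction}

Only finite groups are considered. Write $o(g)$ for the order of $g$ and $\psi(G)$ for the sum of the element orders of $G$. Amiri, Jafarian Amiri and Isaacs \cite{AJI} showed that the cyclic group $C_n$ maximizes $\psi$ among groups of order $n$. Confirming a conjecture from \cite{HLM1}, Baniasad Azad and Khosravi \cite{BK} proved that $\psi(G)>\frac{211}{1617}\psi(C_{|G|})$ forces $G$ to be solvable. By \cite{HLM2}, so does $\psi(G)<\frac{211}{60}|G|$. Both constants come from $A_5$.

Behind such criteria lies the question of how much the element orders say about solvability. All of this information is contained in the \emph{order type} of $G$, the function that counts the elements of each order. In 1987 Thompson asked whether a group with the order type of a solvable group is solvable \cite[Problem 12.37]{Kou}. This holds when the prime graph is disconnected \cite{SST}, and simple groups are even determined by their order types \cite{VGM}. Piwek \cite{Piw} found the first counterexample, and M\"uller \cite{Mul} a smaller one. In these examples a non-solvable group is multiplied by solvable groups that disguise it. They leave open whether the order type recognizes a group with no solvable part: a perfect group, a group with trivial solvable radical, or at least a direct power of a non-Abelian simple group. Our main result is that it does not.

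\begin{thmA}
For infinitely many $k$ there is a solvable group of derived length $3$ with the same order type as $A_5^k$. For no $k\geq1$ does a metabelian group have the order type of $A_5^k$.
\end{thmA}

The proof uses neither a computer nor the classification of finite simple groups. We also show that most simple groups behave differently. Let $N_\pi(G)$ be the number of $\pi$-elements of $G$.

\begin{thmB}
{\rm (a)} If $G$ is solvable and $\pi,\sigma$ are sets of primes, all at least $p\ge 2$, then
\[\bigl(N_{\pi\cup\sigma}(G)\,N_{\pi\cap\sigma}(G)\bigr)^{1-1/p}\leq N_\pi(G)\,N_\sigma(G).\]
{\rm (b)} Let $S$ be an alternating group of sufficiently large degree, a classical simple group of sufficiently large dimension over any finite field, or ${\rm PSL}(2,q)$ with $q$ in a certain set of primes of relative density $1$. Then no $S^k$ with $k\geq1$ has the order type of a solvable group.
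\end{thmB}

Criteria that use only the set of element orders, such as \cite{WVGZ}, cannot give (b), because for large $k$ that set is the same for $S^k$ as for a cyclic group.

The following known results will be used.

\begin{lemma}\cite{Lup}\label{lupanov}
Every Boolean function of $n$ variables is computed by a Boolean circuit with $O(2^n/n)$ gates, each having at most two inputs.
\end{lemma}

\begin{lemma}\cite{Zsi}\label{zsig}
If $q\geq2$ and $e>6$, then $q$ has multiplicative order $e$ modulo some prime.
\end{lemma}

\begin{lemma}\cite{Hal}\label{halb}
As $q$ runs through the primes, the numbers of prime divisors of $q-1$ and of $q+1$ have normal order $\log\log q$.
\end{lemma}

\begin{notation}\label{nota}
Let $\Pi$ consist of the six non-empty proper subsets of $\{2,3,5\}$. For $\pi\in\Pi$, let $\pi'$ be its complement in $\{2,3,5\}$, let $d_\pi$ be the product of its members, and put $\varphi_\pi=\varphi(d_\pi)$, a divisor of $8$. We also use $d_\pi$ in place of the subscript $\pi$. Put $f_\pi(G)=N_\pi(G)/|G|_\pi$ and $t_\pi=f_\pi(A_5)$. Then
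\[(t_2,t_3,t_5,t_6,t_{10},t_{15})=(4,7,5,3,2,3).\]
We write $Z=\mathbb Z/30\mathbb Z$, $P_\pi$ for the Hall $\pi$-subgroup of a nilpotent group $P$, and $\Av$ for the mean over a finite set. Congruences modulo powers of a prime $\ell$ are read $\ell$-adically.

Put $\kappa=11\cdot43\cdot30^{60}$ and $X_r=r^\kappa$ for $r=2,3,5$. Then $X_r\equiv1\pmod{7d_\pi^{30}}$ for $r\in\pi'$, and $X_5\equiv1$ modulo $10417=11\cdot947$. Let $\cL_\pi$ be the set of primes dividing $\prod_{r\in\pi'}X_r(X_r-1)$; it contains $2,3,5,7$. Put $\cL_\pi^*=\cL_\pi\setminus\pi'$ and $\cL=\bigcup\cL_\pi$.
\end{notation}

\section{\bf Preliminary Results}

For Theorem A we need a solvable group of exponent dividing $30$ and order dividing $60^k$ that satisfies the six equations $f_\pi=t_\pi^k$. Lemma \ref{special} deals with them modulo a fixed integer. Lemma \ref{large} gives groups of nearly the right size in which the six numbers run independently through long arithmetic progressions. Lemma \ref{small} gives a small correction that moves these progressions onto the required values.

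\begin{lemma}\label{count}
Let $G$ be solvable, $\pi$ any set of primes, and $H$ a Hall $\pi$-subgroup. Then
\[N_\pi(G)=\sum_{h\in H}\prod_V|[V,h]|,\]
where $V$ runs over the factors of a chief series that are not $\pi$-groups.
\end{lemma}
\begin{proof}
We show by induction that the sum of any class function $F$ over the $\pi$-elements is $\sum_hF(h)\prod_V|[V,h]|$. Let $M$ be the smallest non-trivial term of the series. Apply induction to $G/M$ and the function sending a coset to the sum of $F$ over its $\pi$-elements. If $M$ is a $\pi$-group, then $M\leq H$ and $M$ centralizes each $V$. Otherwise the $\pi$-elements of $hM$ are the $|[M,h]|$ conjugates of $h$ under $M$. In both cases the formula follows.
\end{proof}

A \emph{system} is a pair $(P,V)$, where $P$ is nilpotent of class at most $2$ and exponent dividing $30$, and $V=V_2\oplus V_3\oplus V_5$, with $V_r$ an $\F_rP$-module on which $P_r$ acts trivially. Its \emph{size} is $|P||V|$, and its \emph{weights} are
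\[w_\pi(a)=\prod_{r\in\pi'}|[V_r,a]|\qquad(\pi\in\Pi,\ a\in P_\pi).\]
The group $V\rtimes P$ has derived length at most $3$. Its exponent divides $30$, since $a^{30/r}$ acts trivially on $V_r$ for all $a\in P$. By Lemma \ref{count},
\begin{equation}\label{mean}
f_\pi(V\rtimes P)=\Av_{a\in P_\pi}w_\pi(a).
\end{equation}
Weights multiply when modules are added.

For an Abelian group $A$ of exponent dividing $30$, let $\cR=\cR(A)$ be the ring of linear combinations of the linear characters of $A$ with algebraic integer coefficients. The mean of an element of $\cR$ over $A$, or over a direct factor, has algebraic integer values. If $F$ is an integer-valued function of $n$ homomorphisms $A\to Z$, then $30^nF\in\cR$.

\begin{lemma}\label{ring}
Let $A$ be Abelian of exponent dividing $30$.

{\rm (a)} For a system $(A,V)$ we have $w_\pi\in\cR(A_\pi)$. If $V$ is a sum of $c$ copies of a module, $\ell\notin\pi'$ is prime and $\varphi(30\ell^n)\mid c$, then $w_\pi\in1+\ell^n\cR(A_\pi)$.

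{\rm (b)} Let $r\in\{2,3,5\}$ with $r\nmid|A|$. Let $e:A\to\mathbb Z$ be such that $e(0)=0$ and $e(a)$ depends only on $\langle a\rangle$. Then there are $\F_rA$-modules $U^\pm$ with $4|A|e(a)=\dim[U^+,a]-\dim[U^-,a]$ for all $a$.
\end{lemma}
\begin{proof}
(a) An irreducible summand of $V_r$ is a field $\F_x$ on which $A$ acts through a character $\chi$, say of order $n_\chi$. For $r\in\pi'$, the weight of $c$ copies is $1+(x^c-1)(1-1_{\ker\chi})$. Now $n_\chi1_{\ker\chi}\in\cR$ and $n_\chi\mid x-1$. Under the second hypothesis $n_\chi\ell^n\mid x^c-1$.

(b) The Fourier coefficient of $|A|e$ at $\chi$ is an integer depending only on $\langle\chi\rangle$. By M\"obius inversion, $|A|e$ is an integer combination of the functions $1_{\ker\chi}$, and hence of the $1-1_{\ker\chi}$, because $e(0)=0$. The exponent of $A$ divides $r^4-1$, and if $A$ acts on $\F_{r^4}$ through $\chi$, then $\dim[\F_{r^4},a]=4(1-1_{\ker\chi}(a))$.
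\end{proof}

For any system, let $\bar w_\pi$ be the function on $(P/P')_\pi$ obtained by averaging $w_\pi$ over cosets.

\begin{lemma}\label{special}
There is a system $S_0$ such that, for each $\pi\in\Pi$, a prime in $\cL_\pi$ divides $f_\pi(S_0)$ if and only if it divides $t_\pi$. Moreover $\bar w_\pi\in\cR$, and $\bar w_\pi(0)$ is an $\cL_\pi$-number prime to $210$.
\end{lemma}
\begin{proof}
We take the direct product of three systems. Values of $f_\pi$ that are not listed equal $1$.

The first is $C_2$ inverting $\F_3$, with $f_2=f_{10}=2$.

In the second, $P$ is extraspecial of order $27$ and exponent $3$. It acts faithfully and irreducibly on $\F_{25}^3$, and on $\F_4\oplus\F_4$ through two independent linear characters. We have $|[\F_{25}^3,a]|=25^3$ for central $a\neq1$, and $25^2$ for non-central $a$. By (\ref{mean}), $f_{15}=9$ and
\begin{align*}
f_6&=\tfrac1{27}(1+2\cdot25^3+24\cdot25^2)=3\cdot571,\\
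f_3&=\tfrac1{27}\bigl(1+2\cdot25^3+25^2(12\cdot4+12\cdot16)\bigr)=7^2\cdot137.
\end{align*}
Here $571\notin\cL_6$, since $\gcd(\kappa,570)=30$ and $5^{30}\equiv55\pmod{571}$. Also $137\notin\cL_3$, since $\gcd(\kappa,136)=8$, while $2^8\equiv119$ and $5^8\equiv38\pmod{137}$. The averaged weight of $\F_{25}^3$ is $625+1088\cdot9\cdot1_{\{0\}}$ on $C_3^2$. It lies in $\cR$ and equals $10417$ at $0$.

In the third, $n$ is divisible by $\ell-1$ for all $\ell\in\cL$, and $P=\{a\in(\mathbb Z/5)^n:\sum a_i=0\}$. Each coordinate acts by fifth roots of unity, faithfully on both summands of its own copy of $\F_{256}\oplus\F_{81}$. Fourier expansion gives $f_\pi=\alpha^n+4\beta^n$, where $\alpha=(1+4x)/5$, $\beta=(1-x)/5$, and $x=256\cdot81,\ 81,\ 256$ for $d_\pi=5,10,15$. The pairs $(\alpha,\beta)$ are
\[(16589,-4147),\qquad(65,-16),\qquad(205,-51).\]
Modulo $\ell\in\cL$, the number $f_\pi$ is $1$ if $\ell\mid\beta$, is $4$ if $\ell\mid\alpha$, and is $5$ otherwise. As $\alpha$ is odd, $\ell\mid f_\pi$ exactly when $\ell=d_\pi=5$.
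\end{proof}

We next turn counting problems on graphs into weights. The change of basis on the edges is in the spirit of Valiant's holographic reductions \cite{Val}.

Put $W=Z^6$ and $B=Z\times Z^6$, with elements $b=(b_0,b_1)$. For $\sigma\in\Pi$, a \emph{line} of $W_\sigma$ is the set of generators of a cyclic subgroup of order $d_\sigma$. There are at least $63$ lines, each of density $\theta_\sigma=\varphi_\sigma/d_\sigma^6\leq1/64$. Choose four lines. Let $\xi_0$ be the difference of the indicator functions of the first two, and $\xi_1$ that of the last two. These functions have disjoint supports and mean square $2\theta_\sigma$, and they are orthogonal to every function of the element order.

A \emph{node} of degree $n\leq6$ has an argument
\[(b,s,y,x_1,\dots,x_6,z)\in B\times Z\times Z\times W^7=Z^{51}.\]
We call $s$ its switch, $y$ its input and $z$ its private variable. A \emph{gate} for the node is a family of integers $g_\sigma(b_1,y,\epsilon)\in[-8,8]$, where $\sigma\in\Pi$, $b_1\in Z_\sigma^6$, $y\in Z_\sigma$ and $\epsilon\in\{0,1\}^n$. It may depend on $b_1$ and $y$ only through $\langle b_1\rangle$ and $\langle y\rangle$. Put
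\[\tilde g_\sigma=\sum_\epsilon g_\sigma(b_1,y,\epsilon)\prod_{i\leq n}\xi_{\epsilon_i}(x_i)\in[-8,8],\]
evaluated at the $\sigma$-part of the argument.

Fix $8\cdot2^{|\sigma'|}$ lines of $W_\sigma$. For each integer $\gamma\in[-8,8]$, fix a map $\iota^\gamma:W_\sigma\to\{0,1\}^{\sigma'}$ that is constant on each of these lines and zero elsewhere, and that takes each value $\iota$ on exactly $8+\gamma(-1)^{|\sigma'|-\sum\iota_r}$ of these lines. Define $e_r$ on the $r'$-part of $Z^{51}$ by
\[e_r=\begin{cases}|\sigma|-1+\iota^{\tilde g_\sigma}_r(z_\sigma)&\text{if $b_0=0$ and $o(s)=d_\sigma$ with $\sigma\in\Pi$},\\0&\text{if $b_0\neq0$ or $s=0$}.\end{cases}\]
By Lemma \ref{ring}(b), $\kappa e_r$ is represented by a difference of modules $U_r^+-U_r^-$. Take $c$ copies of the regular $\F_r$-module of the $r'$-part of $Z^{51}$, remove $U_r^-$ and add $U_r^+$. There are finitely many gates, so this is possible whenever the \emph{multiplicity} $c$ exceeds an absolute constant. Doing so for $r=2,3,5$ gives the module of the node. Its weight is
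\[\Omega\cdot\prod_{r\in\pi'}X_r^{e_r},\]
where $\Omega$ is the weight of the $c$ copies of the regular modules. The factor $\Omega$ depends only on the order of the argument. It is divisible by $d_{\pi'}^c$ if the argument is non-zero, and attains its maximum $\Omega^+$ at order $d_\pi$.

A \emph{wide node} has an additional argument in $Z^u$. It is defined in the same way, with the same $e_r$ but with the regular modules of $Z^{51}\times Z^u$.

Suppose the argument is a $\pi$-element with $b_0=0$ and $o(s)=d_\sigma>1$. Put $Y_r=X_r$ for $r\in\pi'$ and $Y_r=1$ for $r\in\pi$. The mean of $\prod_{r\in\pi'}X_r^{e_r}$ over $z_\sigma$ is
\begin{equation}\label{node}
\prod_{r\in\sigma'}Y_r^{|\sigma|-1}\Bigl(1+8\theta_\sigma\Bigl(\prod_{r\in\sigma'}(1+Y_r)-2^{|\sigma'|}\Bigr)+\tilde g_\sigma\theta_\sigma\prod_{r\in\sigma'}(Y_r-1)\Bigr).
\end{equation}
The coefficient of $\tilde g_\sigma$ vanishes unless $\sigma=\pi$, when we call it $\Gamma_\pi$. Call the constant term $D_\pi(s)$, put $D_\pi(0)=1$, and let $D_\pi^+$ be its value for $o(s)=d_\pi$. Directly from (\ref{node}), the $D_\pi(s)$ are positive integers, $\Gamma_\pi$ is an $\cL_\pi$-number divisible by $d_\pi^{24}$, and
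\begin{equation}\label{sizes}
8\Gamma_\pi\leq D_\pi^+,\qquad D_\pi(s)\leq\theta_\pi\Gamma_\pi\quad\text{if }o(s)\neq d_\pi.
\end{equation}
We also have
\begin{equation}\label{unit}
\Av_{s\in Z_\pi}D_\pi(s)^L\text{ is an $\ell$-adic unit if }\ell\in\cL_\pi^*\text{ and }\ell-1\mid L.
\end{equation}
Indeed, $D_\pi(s)\equiv1\pmod{\ell^2}$ if $\ell\in\pi$, and $D_\pi(s)\equiv1\pmod\ell$ if $|\pi|=2$. In the remaining case $\pi=\{p\}$ and $\ell\neq p$, and the mean is $(1+(p-1)(D_\pi^+)^L)/p$, which is $1$ or $1/p$ modulo $\ell$.

A \emph{circuit} over a system $(P_0,V_0)$ is a connected graph, possibly with multiple edges, whose vertices are nodes with gates. We adjoin to $P_0$, as direct factors, one copy of $W$ for each edge, one private copy of $W$ for each node, and some switches in $Z$, each used by at least one node. At a node of degree $n$, the variables $x_1,\dots,x_n$ are those of its edges, and the other $x_i$ are $0$. The arguments $b$ and $y$, and the additional argument of a wide node, are given by homomorphisms from $P_0$, with the same $b$ for all nodes. Adding the modules of the nodes to $V_0$ gives a new system. For $a\in(P_0)_\pi$, the \emph{value} $\Phi_\pi(a)$ of the circuit is the sum, over all assignments of bits to the edges, of the product of the gates $g_\pi$.

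\begin{lemma}\label{circuit}
Consider a circuit with $L$ nodes $\nu$, $L'$ edges and $n$ switches. For $a\in(P_0)_\pi$, the mean of the product of the node weights over the $\pi$-parts of the adjoined variables is
\[J_\pi(a)+1_{b_0=0}\,\Lambda_\pi\Phi_\pi(a),\]
where
\[J_\pi(a)=\Av\prod_\nu D_\nu\Omega_\nu,\qquad\Lambda_\pi=(\varphi_\pi/d_\pi)^n\,\Gamma_\pi^L(2\theta_\pi)^{L'}\prod_\nu\Omega_\nu^+.\]
Here $D_\nu=D_\pi(s_\nu)$ if $b_0=0$, and $D_\nu=1$ otherwise. In particular, $J_\pi$ and $\Lambda_\pi$ do not depend on the gates.
\end{lemma}
\begin{proof}
This is clear for $b_0\neq0$, so let $b_0=0$. If $o(s_\nu)=d_\sigma$, then $\Omega_\nu$ does not depend on $z_\sigma$. By (\ref{node}), the mean of the weight of $\nu$ over its private variable is therefore
\[D_\nu\Av_z\Omega_\nu+1_{o(s_\nu)=d_\pi}\,\Omega_\nu^+\Gamma_\pi\tilde g_\pi.\]
The first summand depends on the edge variables only through their orders. Expand the product over $\nu$. If an edge joins a node contributing its first summand to one contributing its second, then the mean over that edge is zero. By connectedness only two terms survive. The product of the first summands gives $J_\pi$. The product of the second summands gives $\Lambda_\pi\Phi_\pi$, by the orthogonality of $\xi_0$ and $\xi_1$.
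\end{proof}

A \emph{register} of length $L$ is a path of nodes $0,\dots,L-1$. The gate of node $i$ takes the values $2,\tau_i,1,0$ when its left and right bits are $11,10,00,01$, where $\tau_i\in\{-1,0,1\}$. The right bit of the last node is taken to be $0$, and the left bit of the first node is the \emph{enabling bit}. The register has value $1$ if this bit is $0$. If it is $1$, the value is $T=\sum\tau_i2^i$, which can be any integer with $|T|<2^L$.

Fix an admissible multiplicity $c_0$ divisible by $\varphi(30\ell^2)$ for all $\ell\in\cL$. Consider a register over the system $(B,0)$, with multiplicity $c_0$, one switch, $b$ the identity map, inputs $0$, and enabling bit fixed at $1$. We suppress the subscript $\pi$. By Lemma \ref{circuit}, its mean weight at $b\in B_\pi$ is
\begin{equation}\label{reg}
J_L(b)+1_{b_0=0}\,\Lambda_LT,\qquad\Lambda_L=\tfrac12d^5\alpha^L,\quad\alpha=2\theta\Gamma\Omega^+.
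\end{equation}
The number $T$ may be chosen independently for each $\pi$ and each $\langle b\rangle$ with $b_0=0$. The prime divisors of the integer $\alpha$ are exactly the members of $\cL_\pi$. Put $I_L=(\varphi_\pi/d)(\Omega^+D^+)^L$.

\begin{lemma}\label{register}
Let $L$ be large and divisible by $\prod_{\ell\in\cL}(\ell-1)$. Then $J_L(b)$ is a positive integer with no prime divisor in $\cL_\pi^*$. It is prime to $d_{\pi'}$ if $b=0$, and divisible by $d_{\pi'}$ otherwise. For $b_0\neq0$ we have $J_L(b)\leq(\Omega^+)^L\leq I_L/2$, with $J_L(b)=(\Omega^+)^L$ if $o(b_0)=d$. For $b_0=0$,
\[I_L\leq J_L(b)\leq I_L+\Lambda_L/2,\qquad\Lambda_L\leq4^{-L}I_L.\]
\end{lemma}
\begin{proof}
Let $\ell\in\cL_\pi^*$. By Lemma \ref{ring}(a), for fixed $b$ and $s$ the mean of $\prod\Omega_\nu$ is $1$ modulo $\ell^2$. So $J_L(b)$ is an $\ell$-adic unit, by (\ref{unit}). Its denominator is a $\pi$-number, so it is an integer. For $r\in\pi'$, every term of the mean is divisible by $r$, except the term $1$ in which $b$ and all other variables vanish. The statements for $b_0\neq0$ are clear. For $b_0=0$, the switches of order $d$ contribute $I_L$, and by (\ref{sizes}) the others contribute at most $(\alpha/2)^L$. Finally $\alpha\leq2^{-8}\Omega^+D^+$, again by (\ref{sizes}).
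\end{proof}

Fix lengths $L_0<L_1<\cdots$ as in Lemma \ref{register} with $1+\gamma\leq L_{i+1}/L_i\leq1+2\gamma$, where $\gamma>0$ is so small, and then $L_0$ so large, that
\begin{equation}\label{growth}
16(\Omega^+D^+)^{L_{i+1}-L_i}\leq2^{L_i}\qquad\text{for all $i$ and $\pi$}.
\end{equation}
Let $Q_\pi$ be the number $\Lambda_{L_0}$ belonging to $\pi$, and put $Q=8\cdot30^7\prod_\pi Q_\pi$. Write $Q_{(\ell)}$ for the $\ell$-part of $Q$. Fix a multiple $n_0\geq30Q$ of $\varphi(30Q)$. All of these are absolute constants.

\begin{lemma}\label{small}
There are constants $K_0>0$, $0<\eta\leq1$ and $\zeta_\pi>0$ such that the following holds for all large $m$. For each $\pi$, let $E_\pi\leq e^{\eta m}$ be an $\cL_\pi$-number and let $|\log\Theta_\pi-\zeta_\pi m|\leq\eta m$. For $b\in B_\pi$ with $b_0=0$, let $x_\pi(b)\equiv1\pmod{Q_\pi}$ be integers depending only on $\langle b\rangle$. Then there is a system $(B\times P_1,V_1)$ of size at most $e^{K_0m}$, with $P_1$ Abelian, for which the numbers $h_\pi(b)=\Av_{a\in(P_1)_\pi}w_\pi(b,a)$ are integers with the following properties.

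{\rm (i)} If $b_0\neq0$, then $h_\pi(b)$ depends only on $m,\pi,b$. It is at most $e^{(\zeta_\pi-3\eta)m}$, it is $1$ modulo $Q_{(\ell)}$ for $\ell\in\cL_\pi^*$, and it is a $\pi'$-number if $o(b_0)=d_\pi$.

{\rm (ii)} If $b\neq0$, then $d_{\pi'}^m\mid h_\pi(b)$. Also $\gcd(h_\pi(0),30)=1$.

{\rm (iii)} If $b_0=0$, then $|h_\pi(b)/\Theta_\pi-1|\leq e^{-\eta m}$, and $h_\pi(b)\equiv x_\pi(b)$ modulo the $\cL_\pi^*$-part of $E_\pi$. For $b=0$ the congruence holds modulo $E_\pi$.
\end{lemma}
\begin{proof}
Let $n$ be least with $2^{L_n}\geq e^{\eta m}$. Take $n_0m$ \emph{coarse} registers of length $L_0$, and $n_0$ \emph{fine} registers of each length $L_0,\dots,L_n$, sharing only the group $B$. Then $h_\pi(b)$ is the product of the numbers (\ref{reg}). The fine registers have total length $O(\eta m)$. So the size is $e^{O(m)}$, and when all $T$ vanish their product lies in $[1,e^{K_1\eta m}]$, with $K_1$ independent of $\eta$. When all $T$ vanish, $h_\pi(b)$ is an $n_0$-th power. Put $\zeta_\pi=n_0\log I_{L_0}$. For small $\eta$, (i) and (ii) follow from Lemma \ref{register}.

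For (iii), fix $\pi$ and $\langle b\rangle$ with $b_0=0$. If $b\neq0$, every modulus below is to be replaced by its $\cL_\pi^*$-part. All factors (\ref{reg}) are then prime to the moduli. Write $J_i=J_{L_i}(b)$, $\Lambda_i=\Lambda_{L_i}$ and $\rho_i=2^{L_i-2}\Lambda_i/J_i$. We construct successive values $h_0,\dots,h_{n+1}$ of the product with
\begin{equation}\label{inv}
h_i\equiv x_\pi(b)\pmod{\Lambda_i},\qquad|\Theta_\pi/h_i-1|\leq\rho_i.
\end{equation}

First give the coarse registers values $T\in\{-1,0,1\}$. Their product passes from at most $(I_{L_0}-\Lambda_0/2)^{n_0m}$ to at least $(I_{L_0}+\Lambda_0)^{n_0m}$ in steps of ratio at most $1+2\Lambda_0/J_0$. For small $\eta$, some choice therefore gives the inequality in (\ref{inv}) for $i=0$. The congruence holds because $h_0\equiv1\pmod{\Lambda_0}$.

Given $h_i$, change one fine register of length $L_i$ from $0$ to $T$. This gives $h_{i+1}=h_i+(h_i/J_i)\Lambda_iT$. The real solution $T^*$ of $h_{i+1}=\Theta_\pi$ has $|T^*|\leq2^{L_i-2}$. The congruence modulo $\Lambda_{i+1}$ holds on a residue class of $T$ modulo $\Lambda_{i+1}/\Lambda_i$. Choose $T$ in this class with $|T-T^*|\leq\Lambda_{i+1}/\Lambda_i$. By (\ref{growth}), $|T|\leq2^{L_i-1}$ and
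\[\Bigl|\frac{\Theta_\pi}{h_{i+1}}-1\Bigr|=\frac{\Lambda_i|T-T^*|}{J_i+\Lambda_iT}\leq\frac{2\Lambda_{i+1}}{J_i}\leq\rho_{i+1}.\]
Finally $E_\pi\mid\Lambda_{n+1}$ and $\rho_{n+1}\leq e^{-\eta m}/4$, which proves (iii).
\end{proof}

\begin{lemma}\label{cover}
Let $p$ be prime, let $C\leq p/2$ be a positive integer, and let $\mathcal T\subseteq\{0,\dots,p-1\}$ have at least $p/C$ elements. There is an integer $0\leq\lambda<p$ such that every integer $T$ with $|T|\leq2p$ has the form
\[T=\lambda_1+\lambda_2+\lambda t+pt',\qquad\lambda_1,\lambda_2\in\mathcal T,\quad t,t'\in\mathbb Z,\quad|t|,|t'|\leq4C+4.\]
\end{lemma}
\begin{proof}
Map the $n=2C|\mathcal T|\geq2p$ pairs $(x,t)$ with $x\in\mathcal T$ and $0\leq t<2C$ to $x+\lambda t\in\F_p$. On average over $\lambda$, at most $n+n^2/p$ ordered pairs of them have the same image. By the Cauchy--Schwarz inequality, for some $\lambda$ the image has at least $2p/3$ elements. Every residue is then a sum of two elements of the image, and the bound on $t'$ follows.
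\end{proof}

A register is too wasteful to produce numbers as large as $t_\pi^k$ inside a group of order $60^k$. In the next lemma most digits are instead stored in the shape of the graph. This changes the term $J_\pi$, which we control by the pigeonhole principle. Let $b^*=(b_0^*,0)\in B_\pi$, where $o(b_0^*)=d_\pi$. Call a function on $B_\pi$ \emph{invariant} if its value at $b$ depends only on $\langle b\rangle$.

\begin{lemma}\label{large}
Let $\delta>0$, and let the numbers $\mu_\pi>0$ satisfy
\begin{equation}\label{cone}
0<\mu_3-\mu_6<\mu_{15},\quad0<\mu_5-\mu_{15}<\mu_{10},\quad0<\mu_2-\mu_{10}<\mu_6.
\end{equation}
For infinitely many $k$, divisible by $n_0$ and by any prescribed integer, there are integers $M_\pi$, $\cL_\pi$-numbers $E_\pi\leq e^{\delta k}$ and invariant functions $v_\pi:B_\pi\to30^{-7}\mathbb Z_{\geq0}$ with the following properties.

{\rm (i)} $|\log M_\pi-\mu_\pi k|\leq\delta k$ and
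\[e^{-\delta k}M_\pi\leq\sum_{b_0=0}v_\pi(b)\leq\sum_bv_\pi(b)\leq e^{\delta k}M_\pi.\]

{\rm (ii)} For $\ell\in\cL_\pi^*$, we have $\sum_bv_\pi(b)\equiv t_\pi^k\pmod{Q_{(\ell)}}$, and $\ord_\ell v_\pi(b)\leq0$ for some $b$ with $b_0=0$. For $r\in\pi'$, we have $v_\pi(0)\equiv1\pmod{Q_{(r)}}$.

{\rm (iii)} For any integers $T_\pi,T_\pi'\in[-M_\pi,M_\pi]$ there are a system $(P,V)$ and a homomorphism $\beta:P\to B$ such that, for all $\pi$ and all invariant $h$,
\[\Av_{a\in P_\pi}w_\pi(a)h(\beta(a))=\sum_bv_\pi(b)h(b)+E_\pi\bigl(T_\pi h(0)+\varphi_\pi T_\pi'h(b^*)\bigr).\]
For $r=2,3,5$, the $r$-part of the size of $(P,V)$ is at most $e^{(\mu_{30/r}+\delta)k}$.
\end{lemma}
\begin{proof}
Fix an admissible multiplicity $c_1\geq Q$ divisible by $\varphi(30^{n_0+8}Q)$.

\textbf{Step 1. The initial system.} Let $k_0$ be large and divisible by the required integers. Form a module $U$ for $Z$ from copies of the fields $\F_{r^4}$, on which $Z$ acts through characters of the orders below. Each of the six multiplicities is a multiple of $c_1$.
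\[\begin{array}{c|c|c}
r&\text{order of the character}&\text{logarithm of the size, up to }O(1)\\\hline
2&15&k_0(\mu_3-\mu_6)\\
2&5&k_0(\mu_{15}+\mu_6-\mu_3)\\
3&10&k_0(\mu_5-\mu_{15})\\
3&2&k_0(\mu_{10}+\mu_{15}-\mu_5)\\
5&6&k_0(\mu_2-\mu_{10})\\
5&3&k_0(\mu_6+\mu_{10}-\mu_2)
\end{array}\]
Let $\omega_\pi$ be the weight of $U$ at an element of order $d_\pi$. Then $\log\omega_\pi=k_0\mu_\pi+O(1)$ and $\log|U_r|=k_0\mu_{30/r}+O(1)$. Put
\[k=k_0u2^j,\qquad M_\pi=\omega_\pi^{u2^j}.\]
We first choose $k_0$ and $u$ large, and then let $j\to\infty$. Call a quantity \emph{small} if it is $O(k/u)+o(k)$, where the $O$-constant depends only on the $\mu_\pi$. A small quantity can be made less than any fixed positive multiple of $k$.

Let $(P_0,V_0)$ be the direct product of the following:
\begin{itemize}
\item $S=S_0^{n_0}$, whose acting group has Abelianization $\bar P_S$;
\item a variable $b_0\in Z$ with zero module;
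\item \emph{coarse variables} $y_1,\dots,y_u\in Z$, each carrying $2^j$ copies of $U$;
\item $48$ sets of \emph{fine variables} $y_0',\dots,y_{j-1}'\in Z$, where $y_i'$ carries $2^i$ copies of $U$;
\item fewer than $n_0$ padding variables in $Z$ with zero module.
\end{itemize}

Let $\bar w_\pi$ be the averaged weight of $S$. Its Fourier coefficients are rational integers with sum $\bar w_\pi(0)$. By Lemma \ref{special}, one of them, belonging to a character $\chi_\pi$, is prime to $t_\pi$. Regard $\chi_\pi$ as a homomorphism $\bar P_S\to Z$, and put $\beta=(b_0,(\chi_\pi)_{\pi\in\Pi})$.

\textbf{Step 2. The circuit.} All nodes have multiplicity $c_1$, and their argument $b$ is identically zero. The variable $b_0$ enters only as an input.

Decompose $\bar P_S$ into cyclic factors. Each factor, embedded in $Z$, is the input of a node with gate $1_{y=0}$. Each coarse or fine variable is the input of a \emph{test node}, whose gate $g_\pi$ is $\varphi_\pi$ if $y=0$, is $1$ if $o(y)=d_\pi$, and is $0$ otherwise. Summation over these $u+48j$ variables thus becomes $\varphi_\pi^{u+48j}$ times summation over their bits $1_{y\neq0}$.

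Let $0\leq\lambda<M_\pi$. A \emph{table} for $(\pi,\lambda)$ reads an enabling bit, the coarse bits and the bits $\epsilon_i$ of one set of fine variables. Its value is as follows.
\begin{itemize}
\item If it is disabled, the value is $1$ when all $\epsilon_i=0$, and $0$ otherwise.
\item If it is enabled, and the coarse bits consist of $n<u$ ones followed by zeros, the value is the digit of $\lambda$ in base $\omega_\pi$ at position $n2^j+\sum\epsilon_i2^i$.
\item In all other cases the value is $0$.
\end{itemize}
When multiplied by the weights of the variables and summed over their bits, an enabled table gives $\lambda$.

By Lemma \ref{lupanov}, the binary digits of this value are computed by a Boolean circuit of size $O_{u,U}(2^j/j)=o(k)$. Realize its inputs, branchings and logical gates by nodes of degree at most $3$, with gate $1$ on correct bit patterns and $0$ on the others. Feed the output bits, as the digits $\tau_i$, into an enabled register of bounded length. This realizes the table, with the same gates for all six indices. We count the test nodes of its fine variables as part of the table. All nodes of a table are wide, with additional argument $(y_1,\dots,y_u)$. No other node is wide.

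Now take a path of $48$ \emph{selector} nodes with input $b_0$. There are four of them for each pair $(\pi,d)$ with $d\in\{1,d_\pi\}$. Each is joined by enabling edges to its own table for $\pi$ and to its own register. On the bits (left, right, table, register), the gate $g_\sigma$ of such a node is $1$ at $1100$ and at $0000$. It is also $1$ at $1011$ if $\sigma=\pi$ and $o(b_0)=d$, and it is $0$ otherwise. The first left bit is taken to be $1$ and the last right bit to be $0$. So every non-zero term enables exactly one table, together with its register.

To make the graph connected, run an additional path through all nodes, visiting the nodes of each table consecutively. All gates vanish unless the bits on this path are $0$. Extend the path by between $n_0^2$ and $n_0^2+n_0$ nodes with gate $1_{y=0}$, so that the number of nodes is divisible by $n_0$. Use $n_0$ switches, each controlling a positive multiple of $n_0$ nodes, with all tables on the first switch. The added nodes have input zero or a padding variable. Each padding variable is used, and their number is chosen so that the total number of factors $Z$ outside $S$ is divisible by $n_0$. All degrees are at most $6$. Let $(P,V)$ be the resulting system.

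By Lemma \ref{circuit}, the formula in (iii) holds with
\begin{equation}\label{defv}
v_\pi(b)=\Av\Bigl(1_{\beta=b}\,\bar w_\pi\,w_U\prod_\nu D_\nu\Omega_\nu\Bigr),\qquad E_\pi=\frac{\Lambda_\pi\bar w_\pi(0)\varphi_\pi^{u+48j}}{|P_0/P_0'|_\pi}.
\end{equation}
Here $w_U$ is the weight of all copies of $U$, and the mean is over $(P/P')_\pi$. The number $T_\pi$ is the sum of the four products (table)$\times$(register) belonging to $(\pi,1)$, and $T_\pi'$ is the corresponding sum for $(\pi,d_\pi)$. If there are $L$ nodes, then there are at most $3L$ edges, so the denominators in $E_\pi$ divide $d_\pi^{20L}$. Since $d_\pi^{24}\mid\Gamma_\pi$, the number $E_\pi$ is an integer, and it is an $\cL_\pi$-number.

\textbf{Step 3. Making $v_\pi$ and $E_\pi$ constant.} For a table and each of the six indices, average the product of its $\Omega_\nu$ and the weights of its fine variables over its private variables, internal edges and fine variables. Since its nodes are wide, the result depends only on the order of $(s,y_1,\dots,y_u)$ and on the orders of the variables on the at most three edges leaving the table. These at most $6\cdot8^4$ numbers, together with the numbers of nodes and edges of the table, form its \emph{colour}. By (\ref{defv}), replacing a table by one of the same colour changes no $v_\sigma$ or $E_\sigma$. Neither does changing the value of a register.

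Each number in a colour is a fraction whose numerator and denominator have small logarithm. Indeed, a table has $o(k)$ nodes, of size bounded in terms of $u$, and its fine variables carry fewer than $2^j$ copies of $U$. So the number of colours is at most an integer $C$ with $\log C$ small.

Choose a prime $p$ with $M_\pi/2<p<M_\pi$. Then $2C\leq p$, and there is a set $\mathcal T$ of at least $p/C$ integers in $[0,p)$ whose tables have the same colour. Take $\lambda$ from Lemma \ref{cover}. In both groups of four selectors belonging to $\pi$, use tables for $\lambda_1,\lambda_2,\lambda,p$ and registers with values $1,1,t,t'$. The registers have a fixed length $O(\log C)$. In this way we obtain all $T_\pi,T_\pi'\in[-M_\pi,M_\pi]$, with the same $v_\pi$ and $E_\pi$.

\textbf{Step 4. Sizes.} The number of nodes that are not wide is small, and each has absolutely bounded size. There are $o(k)$ wide nodes. Hence $\log E_\pi$ is small, and so is the logarithm of the size of everything except the modules of the coarse variables. This gives the size bound in (iii) and the upper bound in (i). If $b_0=0$ and all coarse variables have order $d_\pi$, then the product following $1_{\beta=b}$ in (\ref{defv}) is at least $M_\pi$. This event has probability at least $30^{-u-1}$, which gives the lower bound.

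\textbf{Step 5. Congruences.} Let $\ell\in\cL_\pi^*$. By Lemma \ref{ring}(a), the function $w_U\prod\Omega_\nu-1$ is divisible in $\cR$ by the $\ell$-part of $30^{n_0+7}Q$. Also $30^{n_0+7}1_{\beta=b}\bar w_\pi\prod D_\nu\in\cR$. Therefore
\[v_\pi(b)\equiv\Av(1_{\beta=b}\bar w_\pi)\cdot\prod_{i=1}^{n_0}\Av_sD_\pi(s)^{l_i}\pmod{Q_{(\ell)}},\]
where $l_i$ is the number of nodes on the $i$-th switch. Each of the $n_0$ factors is congruent to $\Av_sD_\pi(s)^{n_0}$, a unit by (\ref{unit}). So their product is $1$ modulo $Q_{(\ell)}$.

As $30^71_{\beta=b}\bar w_\pi\in\cR$ and the denominator of $v_\pi(b)$ is a $\pi$-number, it follows that $30^7v_\pi(b)\in\mathbb Z$. By Lemma \ref{special},
\[\sum_bv_\pi(b)\equiv f_\pi(S_0)^{n_0}\equiv t_\pi^k\pmod{Q_{(\ell)}}.\]
Suppose $\ord_\ell v_\pi(b)>0$ for all $b$ with $b_0=0$. Then $\ell$ divides the Fourier coefficients of $\bar w_\pi$ at both $1$ and $\chi_\pi$. The first gives $\ell\mid t_\pi$, and the second then contradicts the choice of $\chi_\pi$.

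Finally let $r\in\pi'$. Every non-zero element of $(P/P')_\pi$ gives a non-zero argument at some node. Hence $v_\pi(0)\equiv\bar w_\pi(0)/|P/P'|_\pi\pmod{r^{c_1}}$. This is the $n_0$-th power of an $r$-adic unit, so it is $1$ modulo $Q_{(r)}$.
\end{proof}

\section{\bf Proof of the Theorems}

\begin{proof}[Proof of Theorem A]
The numbers $\log t_\pi$ satisfy (\ref{cone}), because
\[1<7/3<3,\qquad1<5/3<2,\qquad1<4/2<3.\]
Take $K_0,\eta,\zeta_\pi$ from Lemma \ref{small}. Let $\varepsilon$ be the reciprocal of an integer, so small that $K_0\varepsilon\leq1/10$ and the numbers $\mu_\pi=\log t_\pi-\varepsilon\zeta_\pi$ exceed $1/2$ and satisfy (\ref{cone}). Apply Lemma \ref{large} with $\delta=\min(\eta\varepsilon/4,1/10)$ and with a large $k$ for which $m=\varepsilon k$ is an integer. Put
\[\Theta_\pi=t_\pi^k\Big/\sum_{b_0=0}v_\pi(b).\]
Then $|\log\Theta_\pi-\zeta_\pi m|\leq2\delta k\leq\eta m$.

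We now choose the residues $x_\pi(b)$ for Lemma \ref{small}, one prime at a time. The values $h_\pi(b)$ with $b_0\neq0$ are already determined by $m$.

\textbf{Case (I).} Let $\ell\in\cL_\pi^*$. By Lemmas \ref{small}(i) and \ref{large}(ii),
\[\Delta=t_\pi^k-\sum_{b_0=0}v_\pi(b)-\sum_{b_0\neq0}v_\pi(b)h_\pi(b)\]
is $\ell$-adically divisible by $Q/30^7$, and so by $8Q_\pi$. Choose $b$ with $b_0=0$ and $\ord_\ell v_\pi(b)\leq0$. Put $x_\pi=1+\Delta/(\varphi(o(b))v_\pi(b))$ on the generators of $\langle b\rangle$, and $x_\pi=1$ elsewhere.

\textbf{Case (II).} Let $\ell\in\pi'$. Put $x_\pi(0)=t_\pi^k/v_\pi(0)$, and $x_\pi=1$ elsewhere. Note that $\ell\nmid t_\pi$, so $t_\pi^k\equiv1\pmod{Q_{(\ell)}}$.

In both cases $x_\pi-1$ is $\ell$-adically divisible by $Q_\pi$. Combine these choices modulo $30^7E_\pi Q_\pi$ by the Chinese remainder theorem, and apply Lemma \ref{small} with the moduli $30^7E_\pi\leq e^{\eta m}$. We obtain a system $(B\times P_1,V_1)$ for which
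\[R_\pi=t_\pi^k-\sum_bv_\pi(b)h_\pi(b)\]
is an integer divisible by $E_\pi$. At the primes of $\pi'$ this uses Lemma \ref{small}(ii) to discard the terms with $b\neq0$. Moreover, for large $k$,
\[|R_\pi|\leq e^{-\eta m}t_\pi^k+e^{\delta k}M_\pi e^{(\zeta_\pi-3\eta)m}\leq2e^{\delta k-\eta m}M_\pi\Theta_\pi\leq\tfrac12M_\pi h_\pi(0).\]
Since $h_\pi(0)$ is prime to $30$ and $\varphi_\pi h_\pi(b^*)$ is a $\{2,3,5\}$-number, there are integers $T_\pi,T_\pi'$ with
\[R_\pi/E_\pi=T_\pi h_\pi(0)+\varphi_\pi T_\pi'h_\pi(b^*),\qquad0\leq T_\pi'<h_\pi(0).\]
All values of $h_\pi$ are at most $e^{k/10}$, while $M_\pi\geq e^{2k/5}$. Hence $T_\pi'\leq M_\pi$ and $|T_\pi|\leq M_\pi/2+8h_\pi(b^*)\leq M_\pi$.

Let $(P,V)$ and $\beta$ be given by Lemma \ref{large}(iii). Let $P\times P_1$ act on $V_1$ through $(\beta,{\rm id})$, and put
\[G_0=(V\oplus V_1)\rtimes(P\times P_1).\]
By (\ref{mean}), $f_\pi(G_0)=t_\pi^k$ for all six $\pi$. The $r$-part of $|G_0|$ is at most $(e^{1/5}t_{30/r})^k$. Since $(t_{15},t_{10},t_6)=(3,2,3)$ and $e^{1/5}<4/3$, the order of $G_0$ divides $4^k3^k5^k$.

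Multiply $G_0$ by elementary Abelian groups to obtain a group $G$ of order $60^k$. This does not change $f_\pi$. Thus $N_\pi(G)=N_\pi(A_5^k)$ for every $\pi\subseteq\{2,3,5\}$. Both groups have exponent dividing $30$, so by M\"obius inversion they have the same order type. The derived length of $G$ is at most $3$.

It remains to exclude metabelian groups. Suppose $G$ is metabelian with the order type of $A_5^k$. A Sylow $3$-subgroup $H$ has exponent $3$. As $G'$ is an Abelian normal subgroup, it centralizes every chief factor. So $H$ acts on the chief factors through the $\F_3$-space $H/H'$. The non-trivial irreducible modules of $H/H'$ over $\F_2$ and $\F_5$ have orders $4$ and $25$. Both are $4$ modulo $7$, and $4^3\equiv1\pmod7$. The summand in Lemma \ref{count} is therefore congruent to $4^{q(h)}$, where $q$ is a sum of squares of linear forms on $H/H'$. Diagonalizing $q$, we get
\[N_3(G)\equiv|H'|\prod_i(1+2\cdot4^{c_i})\pmod7,\qquad c_i\in\{0,1,2\}.\]
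No factor is divisible by $7$, whereas $N_3(A_5^k)=21^k$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
(a) Choose pairwise permutable Sylow subgroups of $G$, and let $H_\tau$ be the product of those belonging to a set of primes $\tau$. For a factor $V$ of a fixed chief series, put $V(\tau)=V$ if $V$ is a $\tau$-group, and $V(\tau)=[V,H_\tau]$ otherwise. Then $V(\tau)=\sum_{q\in\tau}V(\{q\})$. So the numbers $M(\tau)=\prod_V|V(\tau)|$ satisfy
\[M(\pi\cup\sigma)M(\pi\cap\sigma)\leq M(\pi)M(\sigma).\]
By Lemma \ref{count}, $N_\tau(G)\leq M(\tau)$. It suffices to show that $N_\tau(G)\geq M(\tau)^{1-1/p}$ when all primes in $\tau$ are at least $p$. This step is essentially known: it rests on the bound for average fixed spaces in \cite{IKMM}, and related formulas appear in \cite{Ghe,Sam}. We include the argument.

Let $V$ not be a $\tau$-group. The Brauer character of $H_\tau$ on $V(\tau)$ has mean zero. On averaging over the generators of $\langle h\rangle$, an eigenvalue of order $e>1$ contributes $\mu(e)/\varphi(e)\geq-1/(p-1)$, where $\mu$ is the M\"obius function. Hence
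\[0\geq\dim V(\tau)-\frac p{p-1}\Av_{h\in H_\tau}\dim[V,h].\]
The claim follows from Lemma \ref{count} and the inequality of the arithmetic and geometric means.

(b) Since $N_\tau(S^k)=N_\tau(S)^k$, it is enough to show that $S$ violates (a). In the first two cases we choose three primes $r_i$ tending to infinity with $n$, and put $\pi=\{r_1,r_3\}$ and $\sigma=\{r_2,r_3\}$. Let $(a_1,a_2,a_3)=(0.35,0.6,0.7)$. A non-negative integer combination of $a_1,a_3$, or of $a_2,a_3$, is either at most $0.7$ or at least $1.05$. On the other hand $a_1+a_2=0.95$.

\textbf{Case 1.} Let $S=A_n$, and choose $r_i=(a_i+o(1))n$. A $\pi$-element or $\sigma$-element moves at most $(0.7+o(1))n$ points, so $N_\pi N_\sigma\leq n^{(1.4+o(1))n}$. Counting $r_3$-cycles, and products of disjoint cycles of lengths $r_1$ and $r_2$, gives $N_{\pi\cup\sigma}N_{\pi\cap\sigma}\geq n^{(1.65+o(1))n}$. So (a) fails for large $n$.

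\textbf{Case 2.} Let $S$ be classical, with natural module $V$ of dimension $n$ over $\F_q$, or over $\F_{q^2}$ in the unitary case. Choose integers $e_i=a_in+O(1)$, odd in the unitary case and even otherwise. By Lemma \ref{zsig}, choose $r_i$ modulo which $q$ has order $2e_i$ in the unitary case and order $e_i$ otherwise. These primes do not divide $2(q^2-1)$, so we may count in the full isometry group $I(V)$, which is ${\rm GL}(V)$ in the linear case. Its order is $q^{\vartheta n^2+O(n)}$, with $\vartheta\in\{1,1/2\}$.

A semisimple element $g$ with $\dim[V,g]=m$ is determined by the decomposition $V=[V,g]\oplus C_V(g)$ and an element of $I([V,g])$. By Witt's theorem, the number of such elements is at most
\begin{equation}\label{class}
q^{\vartheta(n^2-(n-m)^2)+O(n)}.
\end{equation}
For a $\tau$-element, $m$ is a non-negative integer combination of the $e_i$ with $r_i\in\tau$. Hence $N_\pi N_\sigma\leq q^{1.82\vartheta n^2+O(n)}$.

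There is an element of order $r_3$ for which $[V,g]$ is irreducible of dimension $e_3$. There is also an element of order $r_1r_2$ for which it is the sum of irreducible modules of dimensions $e_1$ and $e_2$. In the orthogonal case these blocks are of minus type. The centralizer of either element is the product of $I(C_V(g))$ and a torus of order $q^{O(n)}$, so its class has the size (\ref{class}). Thus $N_{\pi\cup\sigma}N_{\pi\cap\sigma}\geq q^{1.9075\vartheta n^2+O(n)}$. The constants do not depend on $q$, so (a) fails for large $n$.

\textbf{Case 3.} Let $S={\rm PSL}(2,q)$ with $q$ prime. By the Brun--Titchmarsh inequality, the mean number of prime divisors of $q^2-1$ below $\log x$, taken over primes $q\leq x$, is $O(\log\log\log x)$. By Lemma \ref{halb}, for a set of primes of relative density $1$, each of $q-1$ and $q+1$ therefore has two prime divisors greater than $\log q$. Take a large $q$ in this set.

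For a non-empty set $\tau$ of odd primes dividing $q^2-1$, we have
\[N_\tau=1+\tfrac12q(q+1)\bigl((q-1)_\tau-1\bigr)+\tfrac12q(q-1)\bigl((q+1)_\tau-1\bigr).\]
So $N_\tau/\bigl(q^2\max((q-1)_\tau,(q+1)_\tau)\bigr)$ lies in $[1/4,2]$. Among the four chosen primes, let $r_3$ have the smallest part in $q^2-1$. Let $r_1,r_2$ be the two that divide the other of $q\pm1$. With $\pi,\sigma$ as before,
\[\frac{N_{\pi\cup\sigma}N_{\pi\cap\sigma}}{N_\pi N_\sigma}\geq\frac{r_3}{64}>\frac{\log q}{64}.\]
But (a) would bound this ratio by $|S|^{2/\log q}\leq e^6$. So (a) fails for large $q$.
\end{proof}

\begin{remark}
The order type of a regular wreath product $X\wr Y$ depends only on the order types of $X$ and $Y$. Indeed, a random element lying over $y\in Y$ has order $o(y)$ times the least common multiple of the orders of $|Y|/o(y)$ independent random elements of $X$. Let $k$ be as in Theorem A, and put $W_1=A_5^k$ and $W_{n+1}=W_1\wr W_n$. Then $W_n$ has the order type of a solvable group, although all its composition factors are $A_5$ and its non-solvable length is $n$.

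The values of $k$ produced by our proof are enormous. We do not know the least possible one, nor which other simple groups have a direct power with the order type of a solvable group.
\end{remark}

\end{document}
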